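\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,bookmarks=false]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\lev}{\mathrm{level}}
\newcommand{\side}{\mathrm{side}}

\begin{document}

\title{Capacitated $k$-Center: Tight Approximation Thresholds for Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Capacitated $k$-Center: Tight Thresholds for Highway Dimension}
\institute{}
\maketitle

\begin{abstract}
We determine the parameterized approximability of \textsc{Capacitated $k$-Center} when the parameters are $k$ and the highway dimension. Let $\gamma\ge4$ be the constant in the definition of highway dimension. Unless $\FPT=\Wone$, the approximation threshold is exactly $2+\frac1{\gamma-1}$ for arbitrary capacities and exactly $1+\frac1{\gamma-1}$ for uniform capacities. For $\gamma=4$ these values are $7/3$ and $4/3$, and both were previously known only to be at most~$3$, with a lower bound of $5/4$ for the first. Our algorithm handles suppliers and any number of outliers, and without capacities it is an efficient parameterized approximation scheme (EPAS). The lower bounds hold on graphs that are planar up to one vertex. We also show that \textsc{Maximal Covering Location} has an EPAS for highway dimension but none for doubling dimension. These results answer questions of Feldmann and Vu.
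\end{abstract}

\section{Introduction}

A region preparing for floods can afford to equip $k$ buildings as shelters. Each building holds a limited number of people, some remote households may have to be evacuated separately, and the longest journey to an assigned shelter should be as short as possible. Journeys follow the road network. We ask how much the structure of such a network helps in choosing the shelters.

The model is the \textsc{Capacitated $k$-Supplier with Outliers (CkSwO)} problem. We are given a graph $G=(V,E)$ with positive edge lengths and shortest-path metric $\dist$, sets $V_S,V_C\subseteq V$ of \emph{suppliers} and \emph{clients}, a capacity $L(u)$ for each supplier $u$, and integers $k$ and $p$. A \emph{solution} opens at most $k$ distinct suppliers, called \emph{centers}, declares at most $p$ clients to be \emph{outliers}, and assigns the other clients to centers so that each center $u$ serves at most $L(u)$ of them. Its \emph{cost} is the largest distance from a served client to its center, and $\OPT$ is the minimum cost. The case $p=0$ is \textsc{Capacitated $k$-Supplier (CkS)}. If also $V_S=V_C=V$, we get \textsc{Capacitated $k$-Center (CkC)}. Capacities are \emph{uniform} if $L$ is constant, and setting $L=\infty$ gives the uncapacitated problems.

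In polynomial time, the best possible ratios for \textsc{$k$-Center} and \textsc{$k$-Supplier} are $2$ and $3$~\cite{HS}. For \textsc{CkC} there is a $9$-approximation~\cite{An} and a lower bound of $3-\varepsilon$~\cite{CHK}, and for \textsc{CkSwO} there is a $25$-approximation~\cite{CK}. Better ratios are possible for \emph{parameterized approximation algorithms}, which may take time $f(q)\cdot n^{\bigO(1)}$, written $\bigO^*(f(q))$, for a parameter $q$ and a computable function $f$. With parameter $k$, Dai, Li and Peng~\cite{DLP} obtain ratio~$3$ for arbitrary capacities. Goyal and Jaiswal~\cite{GJ} obtain ratio~$2$ for a variant of \textsc{CkC} in which capacities do not depend on the location and several centers may share a location. An \emph{efficient parameterized approximation scheme (EPAS)} achieves ratio $1+\varepsilon$, or $1-\varepsilon$ for a maximization problem, in time $\bigO^*(f(q,\varepsilon))$.

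With parameter $k$ alone, even \textsc{$k$-Center} is hard to approximate within $2-\varepsilon$~\cite{Fel}. A second parameter, designed for road networks, is the highway dimension of Abraham et al.~\cite{AFGW}. We use the following version. Here $B(v,r)$ is the set of vertices at distance at most $r$ from $v$.

\begin{definition}[\cite{FFKP}]\label{def:hd}
Fix a rational constant $\gamma\ge4$. The \emph{highway dimension} of $G$ is the least $h$ such that for all $v\in V$ and $r>0$, some set of at most $h$ vertices of $B(v,\gamma r)$ meets every shortest path that is contained in $B(v,\gamma r)$ and is longer than $r$.
\end{definition}

With parameters $k$ and $h$, \textsc{$k$-Center} is $\Wone$-hard~\cite{FM} but has an EPAS~\cite{BKS}. Feldmann and Vu~\cite{FV} discovered that capacities change this. They ruled out ratio $1+\frac1\gamma-\varepsilon$ for \textsc{CkC}, although \textsc{CkSwO} has an EPAS with parameters $k$, $p$ and the doubling dimension.\footnote{The doubling dimension is the least $\Delta$ such that every ball can be covered by $2^\Delta$ balls of half its radius.} They also gave an EPAS for \textsc{$k$-Supplier with Outliers} with parameters $k$, $p$ and $h$. They closed with four questions. Can the lower bound be raised to~$2$? Does it hold in planar graphs? Can $p$ be removed from the parameters? Is there a problem that separates the two dimensions in the opposite direction?

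Our main result is the exact threshold. Throughout the paper we write
\[
  \tau=\frac1{\gamma-1}.
\]

\begin{theorem}\label{thm:hard}
Let $\varepsilon>0$, and let the parameters be $k$, the highway dimension and the pathwidth. Unless $\FPT=\Wone$, no parameterized algorithm has approximation ratio
\begin{enumerate}
\item[(a)] $1+\tau-\varepsilon$ for \textsc{CkC} with uniform capacities on planar graphs;
\item[(b)] $2+\tau-\varepsilon$ for \textsc{CkS} on planar graphs, or for \textsc{CkC} on graphs that become planar after deleting one vertex;
\item[(c)] $2-\varepsilon$ for \textsc{CkC} on planar graphs.
\end{enumerate}
\end{theorem}

One algorithm matches both (a) and (b), on all graphs and for the most general of the problems.

\begin{theorem}\label{thm:alg}
For $0<\varepsilon\le\frac12$, a deterministic algorithm running in time
\[
  \bigO^*\bigl(\varepsilon^{-\bigO(k^3h\log(2h)/\varepsilon)}\bigr)
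\]
approximates \textsc{CkSwO}, with any number of outliers, within ratio
\begin{enumerate}
\item[(a)] $1+\tau+\varepsilon$ for uniform capacities;
\item[(b)] $2+\tau+\varepsilon$ for arbitrary capacities;
\item[(c)] $1+\varepsilon$ without capacities.
\end{enumerate}
\end{theorem}

So the threshold is never $2$. For arbitrary capacities it is strictly larger, and for uniform capacities it is at most $4/3$. As $\gamma$ grows, the lower bound of~\cite{FV} tends to $1$, whereas the true threshold for \textsc{CkC} stays above $2$. Theorem~\ref{thm:hard} also answers the question on planar graphs, and Theorem~\ref{thm:alg}(c) removes the parameter $p$ from the EPAS for highway dimension.

For the last question we consider \textsc{Maximal Covering Location}~\cite{CR}: given $G$, $V_S$, $V_C$, $k$ and a radius $\varrho>0$, open $k$ suppliers so that as many clients as possible are within distance $\varrho$ of one of them.

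\begin{theorem}\label{thm:cover}
\textsc{Maximal Covering Location} has an EPAS with parameters $k$ and the highway dimension. In graphs of doubling dimension at most $2$ it is as hard to approximate as \textsc{Max $k$-Coverage} on arbitrary set systems. In particular, it has no EPAS with parameter $k$ there unless $\FPT=\Wone$.
\end{theorem}

\subsection{Techniques}

The value $\tau$ comes from a simple picture. Join many disjoint paths of length $\ell$ to one vertex by edges of length $1$. They all lie in a ball of radius $1+\ell$. The highway dimension can therefore stay bounded only if $\ell\le(1+\ell)/\gamma$, that is, if $\ell\le\tau$. So at scale $\OPT=1$ there can be unboundedly many suppliers, each with its own clients at distance $\tau$. Both thresholds measure the cost of serving such clients from elsewhere.

For Theorem~\ref{thm:hard}, each supplier represents a number $x$, and opening it helps one group of clients more and another less as $x$ grows. Complementary numbers were used in this way by Dom et al.~\cite{DLSV} and in~\cite{FV}. We arrange that a supplier interacts with only two groups, which gives both planarity and the largest possible gap. To pass from \textsc{CkS} to \textsc{CkC} we replicate clients and add an auxiliary center, in the spirit of~\cite{CHK}.

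For Theorem~\ref{thm:alg}, we classify suppliers by their rounded distances to a small set of hubs, in the spirit of~\cite{BKS,Fel}. Taking a supplier of largest capacity from a class is an idea from~\cite{ABMMW,FV}. The difficulty lies in the clients that a supplier does not reach through a hub. We show that they form a set of diameter about $\tau$, a sharpened local form of the towns of~\cite{FFKP}, and we exchange them for the corresponding clients of the substitute. Whenever this exchange could fail, we find a vertex that locates an optimal center more precisely. This can happen only $4k$ times, regardless of the number of outliers.

For Theorem~\ref{thm:cover}, we bound the VC-dimension of equal-radius balls by $6h+2$ and apply an algorithm of Badanidiyuru, Kleinberg and Lee~\cite{BKL}.

\section{Lower bounds in low highway dimension graphs}

This section proves Theorem~\ref{thm:hard}. We start from \textsc{Grid Tiling}. Its input is a set $S_{i,j}\subseteq\{1,\dots,D\}^2$ for all $1\le i,j\le m$. The task is to pick a pair from each set so that vertically adjacent pairs agree in the first coordinate and horizontally adjacent pairs agree in the second. This is $\Wone$-hard with parameter $m$~\cite[Section~14.4]{book}.

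We first turn it into a problem about sums. Let $\Gamma=(V_1\cup V_2,F)$ be a bipartite graph in which each edge $e$ has a list $X_e$ of positive integers and each vertex $v$ has a positive integer target $t_v$. An \emph{item} is a pair $(e,x)$ with $x\in X_e$, and $x$ is its \emph{value}. For a set $S$ of items, $x(S)$ denotes its total value and $S_v$ denotes its items whose edge is incident to $v$. We call $S$ \emph{balanced} if $x(S_v)=t_v$ for all vertices $v$ and $|S_b|=\deg(b)$ for all $b\in V_2$.

\begin{lemma}\label{lem:sums}
From an instance of \textsc{Grid Tiling} we can compute in polynomial time a planar graph $\Gamma$ with $\bigO(m^2)$ vertices, none of them isolated, and polynomially bounded lists and targets with $\sum_{a\in V_1}t_a=\sum_{b\in V_2}t_b$. A balanced set exists if and only if the instance is solvable.
\end{lemma}

\begin{proof}
Consider the grid of points $f=(i,j)$ with $0\le i,j\le m+1$. The \emph{labels} of an inner point $f$ are $0,\dots,|S_f|-1$, and they stand for the pairs in $S_f$. A border point has the single label $0$. Labels of adjacent points are \emph{compatible} if their pairs agree as required or one of the points is on the border. Let $K=D^2+1$, $R=4K^4$ and $W_f=K^{(i\bmod2)+2(j\bmod2)}$. The corners of any unit square have weights $1,K,K^2,K^3$ in some order.

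The vertices of $\Gamma$ are the unit squares, split into $V_1$ and $V_2$ like a chessboard. Two squares are adjacent if they share a side. Direct every side clockwise around its square in $V_1$, and so counterclockwise around its square in $V_2$. Suppose that the edge $e$ crosses a side directed from $f$ to $g$, and let $\side(e)\in\{0,1,2,3\}$ say which side of the square in $V_2$ this is. Set
\begin{align*}
X_e&=\{R\cdot5^{\side(e)}+W_f\alpha-W_g\beta : \alpha,\beta\text{ compatible labels of }f,g\},\\
t_v&=R\sum_{e\ni v}5^{\side(e)}.
\end{align*}
Call $W_f\alpha-W_g\beta$ the \emph{low part} of a value. Its absolute value is less than $K^4$. A solution of the instance selects one item on each edge. The low parts cancel around every square, so this set is balanced.

Conversely, let $S$ be balanced. For $b\in V_2$, the set $S_b$ has at most four items. Their low parts sum to a multiple of $R$ of absolute value less than $R$, and so to zero. Uniqueness of base-$5$ expansions now shows that $S$ has exactly one item on each edge at $b$. Thus $S$ has one item on every edge, and the low parts cancel around every square.

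For a fixed square this says $\sum_fW_f(\alpha_f-\beta_f)=0$, where $\alpha_f$ and $\beta_f$ are the labels given to the corner $f$ by the two sides that meet there. (Both are $0$ if $f$ is on the border.) The weights are distinct powers of $K$ and $|\alpha_f-\beta_f|<K$, so $\alpha_f=\beta_f$. Hence all four sides at an inner point give it the same label, and these labels solve the instance.\qed
\end{proof}

Let $\Pi$ be the set of all items, $t=\sum_{a\in V_1}t_a$ and $N=2(t+x(\Pi))+1$. We assume $x(\Pi_a)\ge t_a$ for all $a\in V_1$, since otherwise there is clearly no balanced set.

\paragraph{The skeleton.}
Fix a rational $0<\delta<\tau/4$ and put $\ell=\tau-3\delta$. The \emph{skeleton} contains the vertices $V_1\cup V_2$, which we call \emph{junctions}. For each item $\pi=(ab,x)$ with $a\in V_1$ and $b\in V_2$ it contains a path
\[
  a,\ w_\pi,\ u_\pi,\ b\qquad\text{with edge lengths } 1,\ \ell,\ 1 .
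\]
To place a \emph{bundle} of size $j$ at a vertex, attach $j-1$ new leaves to it by edges of length $\delta$. The bundle consists of the vertex and these leaves. A \emph{spoke} is a new leaf attached to a junction by an edge of length $1$. The \emph{gadget} of $\pi$ consists of $w_\pi$, $u_\pi$ and the leaves attached to them.

Each graph below is the skeleton with some spokes and with bundles at some vertices outside $V_1$, and is therefore planar. The one exception consists of two copies of such a graph and an \emph{apex} $s$, joined to every $u_\pi$ by an edge of length $1$.

\begin{lemma}\label{lem:hd}
All these graphs have highway dimension and pathwidth $\bigO(m^2)$.
\end{lemma}

\begin{proof}
Let $J$ consist of the junctions and the apex, so $|J|=\bigO(m^2)$. Deleting $J$ leaves isolated vertices and gadgets. A gadget is a caterpillar, which bounds the pathwidth.

Consider a ball $B(v,\gamma r)$. Select its vertices that lie in $J$. If $v$ is in the gadget of some item $\pi'$, also select those of $w_{\pi'},u_{\pi'}$ that lie in the ball. Suppose that a path longer than $r$ lies in the ball and avoids the selection. Then it lies in the gadget of an item $\pi$, and this gadget does not contain $v$. Hence $r<\ell+2\delta=\tau-\delta$, and
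\[
  \gamma r<\gamma\tau-\gamma\delta=1+\tau-\gamma\delta<1+\ell .
\]
The gadget is attached only by edges of length $1$, so $r\ge1/\gamma>2\delta$. The path must therefore use the edge $w_\pi u_\pi$, and both ends of this edge are at distance less than $1+\ell$ from $v$. For $w_\pi$ this forces $v$ to be the junction of $V_1$ adjacent to $w_\pi$. But then $\dist(v,u_\pi)=1+\ell$, a contradiction.\qed
\end{proof}

\paragraph{Uniform capacities.}
Let $k=|V_1|+|V_2|+|F|$ and $M=k+2$. Every vertex gets capacity $L=(k+|\Pi|+1)(MN+2)$. For each item $\pi$ of value $x$, place a bundle of size $Mx$ at $w_\pi$ and a bundle of size $M(N-x)$ at $u_\pi$. The \emph{territory} of a junction consists of the junction, its spokes and the bundles at its neighbors. Put $q_a=t_a$ for $a\in V_1$ and $q_b=N\deg(b)-t_b$ for $b\in V_2$. Add spokes until the territory of each junction $v$ has exactly $L+Mq_v$ vertices.

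\begin{lemma}\label{lem:uniform}
If a balanced set exists, this instance of \textsc{CkC} has a solution of cost at most $1+\delta$. If it has a solution of cost less than $1+\ell$, a balanced set exists.
\end{lemma}

\begin{proof}
Let $S$ be balanced, so that $|S|=|F|$. Open all junctions and the vertices $u_\pi$ with $\pi\in S$. Let each of the latter serve its gadget. Exactly $L$ vertices remain in each territory, and the junction serves them.

Now take a solution of cost less than $1+\ell$. A junction can serve only its own territory. A spoke can serve only itself and its junction. A gadget vertex can serve only its gadget and two junctions. So the centers that are not junctions serve at most $k(MN+2)<L$ vertices in total, and all junctions must be open. Let $S$ be the set of items whose gadget contains a center. Then $|S|\le|F|$.

At least $Mq_v$ vertices of the territory of $v$ are not served by $v$. At most $k+1<M$ of them are spokes or $v$ itself, and the others lie in gadgets of $S$. Dividing by $M$ and rounding gives
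\[
  x(S_a)\ge t_a\quad(a\in V_1),\qquad
  N|S_b|-x(S_b)\ge N\deg(b)-t_b\quad(b\in V_2).
\]
These inequalities add up to $N|S|\ge N|F|$, so all of them are tight. In particular $x(S)=t$. Since $x(S_b)$ and $t_b$ lie in $[0,t]$ and $t<N$, we get $|S_b|=\deg(b)$ and $x(S_b)=t_b$.\qed
\end{proof}

\paragraph{Arbitrary capacities.}
Start again from the skeleton, and let $M$ be a positive integer to be chosen later. Place a bundle of size $Mx$ at $w_\pi$ for each item $\pi$ of value $x$, and a bundle of size $M(N\deg(b)-2t_b)$ at each $b\in V_2$. Give each $a\in V_1$ exactly $M$ spokes. The vertices of these bundles and the spokes are the \emph{main clients}. The \emph{main suppliers} are the vertices $a\in V_1$ and $u_\pi$, with \emph{main capacities}
\[
  M\bigl(x(\Pi_a)-t_a+1\bigr)\qquad\text{and}\qquad M(N-x),
\]
respectively. At distance less than $2+\ell$, the only main clients that $a$ reaches are its spokes and the bundles at its neighbors. The only ones that $u_\pi$ reaches are the bundles at $w_\pi$ and at the adjacent junction $b$. This remains true when two copies are joined by an apex.

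\begin{lemma}\label{lem:general}
If a balanced set exists, then $|V_1|+|F|$ main suppliers can serve all main clients at cost at most $1+\delta$. Conversely, if at most $|V_1|+|F|$ main suppliers serve all but fewer than $M$ main clients at cost less than $2+\ell$, then a balanced set exists. Both statements refer to the main capacities.
\end{lemma}

\begin{proof}
Given a balanced set $S$, open $V_1$ and the vertices $u_\pi$ with $\pi\in S$. Each such $u_\pi$ serves the bundle at $w_\pi$ and $M(N-2x)$ clients of the bundle at $b$. This serves every bundle at $V_2$ exactly, and $V_1$ serves the rest.

For the converse, consider the flow network between the open suppliers and the groups of clients, where a group is a bundle or the set of spokes of one junction. All capacities and group sizes are multiples of $M$, and hence so is the maximum flow. The open suppliers can therefore serve all main clients, and we fix such an assignment. The spokes force $V_1$ to be open, so $S=\{\pi:u_\pi\text{ is open}\}$ has at most $|F|$ items.

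The capacity of $a$ leaves at least $Mt_a$ clients in its neighboring bundles to be served by $S_a$. Thus $x(S_a)\ge t_a$, and so $x(S)\ge t$. Comparing the total capacity with the number of clients gives
\[
  N|S|-x(S)\ge N|F|-t .
\]
All these inequalities must be tight. Hence every open $u_\pi$ is full and serves the whole bundle at $w_\pi$. Counting the bundle at $b$ yields $N|S_b|-2x(S_b)=N\deg(b)-2t_b$. As $2t<N$, the set $S$ is balanced.\qed
\end{proof}

It remains to assemble the reductions.

\begin{proof}[of Theorem~\ref{thm:hard}]
Each construction takes polynomial time and has $k=\bigO(m^2)$, and Lemma~\ref{lem:hd} bounds the other parameters. Since $\ell\to\tau$ as $\delta\to0$, it suffices to separate cost at most $1+\delta$ from cost at least $1+\ell$, $2+\ell$ and $2$, respectively. For (a) this is Lemma~\ref{lem:uniform}. For \textsc{CkS} in (b) it is Lemma~\ref{lem:general} with $M=1$.

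For \textsc{CkC} in (b), join two copies by the apex $s$. Set $k=2(|V_1|+|F|)+1$ and $M=2|\Pi|+k+1$. Increase the capacity of each $a\in V_1$ by one, give $s$ capacity $2|\Pi|+1$, and give capacity $1$ to every main client. If a balanced set exists, we use it in both copies, let each $a$ serve itself, and let $s$ serve itself and all $u_\pi$. Conversely, consider a solution of cost less than $2+\ell$. One copy contains at most $|V_1|+|F|$ centers. Apart from their main capacities, the centers have total capacity at most $2|\Pi|+k<M$. So Lemma~\ref{lem:general} applies to this copy.

For (c), take one copy and add one spoke at each $b\in V_2$. Set $k=|V_1|+|V_2|+|F|$ and $M=|\Pi|+k+1$. Increase the capacity of each $a\in V_1$ by one, give $b$ capacity $|\Pi_b|+1$, and give capacity $1$ to all remaining vertices that are not main suppliers. If a balanced set exists, each $a$ serves itself in addition, and each $b$ serves its spoke and its neighbors $u_\pi$. In a solution of cost less than $2$, the spoke at $b$ is served by itself or from the bundle at $b$. So at most $|V_1|+|F|$ centers are main suppliers. The additional capacity is at most $|\Pi|+k<M$, and Lemma~\ref{lem:general} applies again.\qed
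\end{proof}

\section{Matching algorithms in low highway dimension graphs}

This section proves Theorem~\ref{thm:alg}. Whether $\OPT=0$ is easy to test. Otherwise $\OPT$ is the distance between two vertices. We try all these values and keep the best solution found. Scaling does not change the highway dimension, so we may assume $\OPT=1$.

Let $\eta=1/\lceil\max\{100,10/\varepsilon\}\rceil$, $\sigma=\tau+2\eta$ and $\theta=1+6\eta$. From $\tau\le\frac13$ and $(1+\tau)/\gamma=\tau$ we obtain
\begin{equation}\label{eq:const}
  3\sigma\le\theta,\qquad \frac{1+\sigma}{\gamma}+\eta\le\sigma,\qquad
  \sigma<(1+\sigma)\tau+2\eta<\frac12 .
\end{equation}

Break ties between shortest paths by an infinitesimal perturbation of the edge lengths. Then any two connected vertices are joined by a unique \emph{canonical} shortest path, and subpaths of canonical paths are canonical. In this section ``the $u$--$w$ path'' always means the canonical one.

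\begin{lemma}\label{lem:hubs}
For each vertex $v$ we can compute in polynomial time a set $H(v)\ni v$ of size $\bigO(\eta^{-1}h\log(2h))$ such that every canonical path that avoids $H(v)$ satisfies the following, where $\lambda$ is its length.
\begin{enumerate}
\item[(H1)] If the path lies in $B(v,1+\sigma)$, then $\lambda\le\sigma$.
\item[(H2)] If $\lambda\le1$ and the path has an end in $B(v,1)$, then $\lambda\le\sigma$.
\item[(H3)] If $\lambda\le1$ and the path has an end in $B(v,1+\sigma)$, then $\lambda<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
A system of unique shortest paths has VC-dimension at most $2$~\cite{ADFGW}. If a set system of constant VC-dimension has a hitting set of size $h$, then one of size $\bigO(h\log(2h))$ can be found in deterministic polynomial time~\cite{BG}. For each $r\in\{\eta,2\eta,\dots,1\}$, apply this to the canonical paths in $B(v,\gamma r)$ that are longer than $r$. Let $H(v)$ consist of $v$ and all these hitting sets.

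A canonical path that avoids $H(v)$ and lies in $B(v,R)$ with $R\le3$ then has $\lambda\le R/\gamma+\eta$. By~\eqref{eq:const} this gives (H1). If the path has an end in $B(v,\beta)$ and $\beta+\lambda\le3$, we may take $R=\beta+\lambda$. Solving for $\lambda$ gives $\lambda\le\beta\tau+2\eta$. The choices $\beta=1$ and $\beta=1+\sigma$ give (H2) and (H3).\qed
\end{proof}

\paragraph{Anchors and private clients.}
The algorithm maintains a set $Y$ of \emph{anchors} and the set $Z=\bigcup_{v\in Y}H(v)$ of \emph{hubs}. The distance to an empty set is $\infty$. The \emph{private clients} of a supplier $u$ are
\[
  P(u)=\{c\in V_C\cap B(u,1):\dist(u,z)+\dist(z,c)>\theta\text{ for all }z\in Z\}.
\]
By the triangle inequality, for every vertex $w$,
\begin{equation}\label{eq:avoid}
\begin{gathered}
  \text{if $c\in P(u)$ and $\dist(u,w)+\dist(w,c)\le\theta$,}\\
  \text{then the $u$--$w$ path avoids $Z$.}
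\end{gathered}
\end{equation}

We measure how well a vertex $v$ locates a supplier $u$ by the first applicable case of
\[
  \rk(v,u)=\begin{cases}
  4&\text{if }v=u,\\
  3&\text{if }\dist(v,u)\le\sigma,\\
  2&\text{if }\dist(v,u)\le1,\\
  1&\text{if }B(v,1)\cap B(u,1)\text{ contains a client},\\
  0&\text{otherwise.}
  \end{cases}
\]
Let $\lev(u)=\max_{v\in Y}\rk(v,u)$, which is $0$ if $Y=\emptyset$. We call $u$ \emph{tame} if $\lev(u)\ge2$, or if $\lev(u)=1$ and $\dist(u,Z)>1$. The next lemma bounds the diameter of $P(u)$, and not only its radius, by $\sigma$. The tight ratio for uniform capacities depends on this.

\begin{lemma}\label{lem:tame}
Let $u$ be a tame supplier.
\begin{enumerate}
\item[(a)] There is an anchor $v$ with the following property. If $w\in B(u,1)$ and the $u$--$w$ path avoids $Z$, then $\dist(u,w)\le\sigma$ and $\dist(v,w)\le1+\sigma$. In particular this applies to every $w\in P(u)$.
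\item[(b)] Any two clients of $P(u)$ are at distance at most $\sigma$.
\item[(c)] If $\lev(u)\ge3$, then $P(u)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lev(u)\ge2$, take an anchor $v\in B(u,1)$ and apply (H2). Otherwise there are an anchor $v$ and a client $c_0\in B(v,1)\cap B(u,1)$, and $B(u,1)$ contains no hub. By (H2), $\dist(c_0,u)\le\sigma$. By (H3), every vertex of $B(u,1)$ is then at distance less than $\frac12$ from $u$. The path between two such vertices is shorter than $1$, so each of its vertices is within $\frac12$ of an end. It therefore stays in $B(u,1)$ and avoids $Z$. Applying (H2) to the paths starting at $c_0$ shows $B(u,1)\subseteq B(v,1+\sigma)$. Now (H1) gives $\dist(u,w)\le\sigma$. The statement about $P(u)$ follows from~\eqref{eq:avoid} with $w=c$.

(b) Let $c,c'\in P(u)$ and let $w$ be on the $c$--$c'$ path. By (a) this path has length at most $2\sigma$. So $\dist(u,w)\le2\sigma\le1$ and
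\[
  \dist(u,w)+\dist(w,c)\le\dist(u,c')+\dist(c',c)\le3\sigma\le\theta .
\]
By~\eqref{eq:avoid} and (a), $w\notin Z$ and $w\in B(v,1+\sigma)$. Hence (H1) applies to the $c$--$c'$ path.

(c) Some anchor $v'\in Z$ has $\dist(u,v')\le\sigma$. A client $c\in P(u)$ would satisfy $\dist(u,v')+\dist(v',c)\le3\sigma\le\theta$, contradicting the definition of $P(u)$.\qed
\end{proof}

\paragraph{Types.}
Write $[d]=\min\{2,\eta\lceil d/\eta\rceil\}$, with $[\infty]=2$. The \emph{type} of a supplier $u$ consists of $\lev(u)$ and the numbers $[\dist(z,u)]$ and $[\dist(z,P(u))]$ for all $z\in Z$. Since $1/\eta$ is an integer, the type tells whether each of these distances is zero and whether it is at most $1$. It determines each distance that is at most $\theta$ up to an error of $\eta$. In particular, tameness depends only on the type.

\paragraph{The algorithm.}
We call the following recursive procedure with $Y=\emptyset$. Given $Y$, it performs three steps for every $k'\le k$ and every sequence $T_1,\dots,T_{k'}$ of types.
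\begin{enumerate}
\item For $i=1,\dots,k'$, call a supplier $x$ \emph{eligible} if it has type $T_i$, and for all $j<i$ we have $x\ne x_j$ and $P(x)\cap P(x_j)=\emptyset$. Select an eligible supplier $x_i$ of maximum \emph{score}, defined below. If no supplier is eligible, go to step~3.
\item Using maximum flows, compute and record a cheapest solution with centers $x_1,\dots,x_{k'}$, if there is one.
\item If $|Y|<4k$, recurse on $Y\cup\{v\}$ for every $v\notin Y$ that is a hub or a selected supplier.
\end{enumerate}
The three parts of Theorem~\ref{thm:alg} differ only in the score of $x$.
\begin{enumerate}
\item[(a)] For uniform capacities it is $|P(x)|$.
\item[(b)] For arbitrary capacities it is $L(x)$ if $\lev(x)\ge2$, and $\min\{L(x),|P(x)|\}$ otherwise.
\item[(c)] Without capacities it is $|P(x)\setminus C|$. Here $C$ is the set of clients $c$ such that $T_j(z)+\dist(z,c)\le\theta+\eta$ for some $j$ and some $z\in Z$, where $T_j(z)$ is the rounded distance from $z$ to a supplier of type $T_j$.
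\end{enumerate}

For the analysis, fix a solution of cost $1$ with centers $u_1,\dots,u_{k'}$, and let $O_i$ be the set of clients served by $u_i$. A vertex $v$ is \emph{improving} if $\rk(v,u_i)>\lev(u_i)$ for some $i$. If no hub is improving, then
\begin{equation}\label{eq:stable}
\begin{aligned}
  \lev(u_i)\le1&\ \Longrightarrow\ \dist(u_i,Z)>1,\\
  \lev(u_i)=0&\ \Longrightarrow\ \dist(c,Z)>1\text{ for all clients }c\in B(u_i,1).
\end{aligned}
\end{equation}
In that case every $u_i$ of positive level is tame. We show next that a substitute which interferes with the fixed solution is improving.

\begin{lemma}\label{lem:separate}
Suppose that no hub is improving. Let $x$ be a supplier that has the type of $u_j$ and is not improving. Then $x\ne u_i$ for all $i\ne j$, and $P(x)\cap P(u_i)=\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
If $x=u_i$, then $\lev(u_i)=4$, so $x$ is a hub. Then $x$ is the only supplier of its type, and $i=j$.

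Suppose $c\in P(x)\cap P(u_i)$. Then $\lev(u_i)\ge\rk(x,u_i)\ge1$, so $u_i$ is tame. By Lemma~\ref{lem:tame}(c), $\lev(u_i)\le2$. We claim that $\dist(u_i,x)\le1$ and that the $u_i$--$x$ path avoids $Z$. Lemma~\ref{lem:tame}(a) then gives $\rk(x,u_i)\ge3$, a contradiction.

If $\dist(x,Z)\le1$, the same holds for $u_j$. So $u_j$ is tame by~\eqref{eq:stable}, and hence so is $x$. Both $u_i$ and $x$ are then within $\sigma$ of $c$. This gives $\dist(u_i,x)\le2\sigma$ and $\dist(u_i,x)+\dist(x,c)\le3\sigma$, and the claim follows from~\eqref{eq:avoid}.

If $\dist(x,Z)>1$, note that $c$ is within $1+\sigma$ of an anchor by Lemma~\ref{lem:tame}(a). So (H3) gives $\dist(c,x)<\frac12$, and $\dist(u_i,x)<1$. The $u_i$--$x$ path lies in $B(x,1)$, which contains no hub.\qed
\end{proof}

We can now carry out the exchange.

\begin{lemma}\label{lem:exchange}
Let $T_i$ be the type of $u_i$ for all $i$, and suppose that no hub and no selected supplier is improving. Then step~1 selects $k'$ suppliers. They admit a solution of cost at most $1+\tau+10\eta$ in case~(a), at most $2+\tau+2\eta$ in case~(b), and at most $1+7\eta$ in case~(c).
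\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separate}, $u_i$ is eligible in round $i$. So $x_i$ exists and its score is at least that of $u_i$. The sets $P(x_i)$ are disjoint from each other and, by the same lemma, from all sets $P(u_j)$.

In case (c), every client of $C$ is within $\theta+\eta$ of some $x_j$, and $O_i\subseteq C\cup P(u_i)$ for all $i$. So the number of clients within $\theta+\eta$ of the selected suppliers is at least
\[
  |C|+\sum_i|P(x_i)\setminus C|\ \ge\ |C|+\sum_i|P(u_i)\setminus C|\ \ge\ \sum_i|O_i| .
\]

In case (a), let $I$ be the set of all indices. In case (b), let $I=\{i:\lev(u_i)\le1\}$. We claim that
\begin{equation}\label{eq:room}
  L(x_i)\ge|O_i|\ \text{ for all }i,\qquad |P(x_i)|\ge|O_i\cap P(u_i)|\ \text{ for }i\in I .
\end{equation}
This is immediate from the scores, except for $i\in I$ in case (b). There it suffices to show $O_i\subseteq P(u_i)$. Let $c\in O_i$ and $z\in Z$. If $\lev(u_i)=0$, then $\dist(u_i,z)+\dist(z,c)>2$ by~\eqref{eq:stable}. If $\lev(u_i)=1$, then $\dist(u_i,Z)>1$, and $\dist(u_i,c)\le\sigma$ by Lemma~\ref{lem:tame}(a). So the sum exceeds $2-\sigma>\theta$. This proves~\eqref{eq:room}.

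First assign each $O_i$ to $x_i$ and keep the outliers. Then, for each $i\in I$, pair every $c\in O_i\cap P(u_i)$ with a distinct client $c'\in P(x_i)$, and let $c$ and $c'$ swap their assignments. All these pairs are disjoint. The loads and the number of outliers do not change, so the solution is feasible by~\eqref{eq:room}. It remains to bound the distances.

\emph{A client $c\in O_j$ that is not swapped.} If $c\notin P(u_j)$, some hub $z$ has $\dist(u_j,z)+\dist(z,c)\le\theta$, and so $\dist(x_j,c)\le\theta+\eta$. If $c\in P(u_j)$, then we are in case (b) and $\lev(u_j)\ge2$. Some anchor is within distance $1$ of $u_j$, and hence also of $x_j$. So $\dist(x_j,c)\le2+\sigma$.

\emph{A swapped pair $c\in P(u_i)$, $c'\in P(x_i)$.} The client $c'$ is now served by $x_i$ at distance at most $1$. If $c'$ was an outlier, then $c$ is now an outlier. Otherwise $c'\in O_j$ for some $j$, and $c$ is now served by $x_j$. Since $c'\notin P(u_j)$, there is a hub $z$ with
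\begin{equation}\label{eq:via}
  \dist(u_j,z)+\dist(z,c')\le\theta .
\end{equation}

We check that $u_i$ is tame. If not, it has level $0$. Then $\dist(c',Z)>1$, by~\eqref{eq:stable} and because $x_i$ has the type of $u_i$. So the $u_j$--$c'$ path avoids $Z$, and~\eqref{eq:via} gives $\dist(u_j,z)<6\eta$. Thus $u_j$ is tame, and Lemma~\ref{lem:tame}(a) yields $\dist(z,c')<6\eta+\sigma<1$, a contradiction.

By equality of types, some client of $P(u_i)$ is within $\dist(z,c')+\eta$ of $z$. By Lemma~\ref{lem:tame}(b), this client is within $\sigma$ of $c$. Using~\eqref{eq:via} we conclude
\[
  \dist(x_j,c)\le\bigl(\dist(u_j,z)+\eta\bigr)+\bigl(\dist(z,c')+\eta\bigr)+\sigma\le1+\tau+10\eta .
\]
This proves the bounds in cases (a) and (b).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Follow one branch of the recursion. In each call, consider the current types of $u_1,\dots,u_{k'}$. If a hub or a selected supplier is improving, pass to the call that adds it to $Y$. Levels never decrease, and this step increases $\sum_i\lev(u_i)$, which is at most $4k$. So after at most $4k$ steps we reach a call to which Lemma~\ref{lem:exchange} applies. As $10\eta\le\varepsilon$, the ratios follow.

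In every call, $|Z|\le\zeta$ for some $\zeta=\bigO(k\eta^{-1}h\log(2h))$. There are at most $5(2/\eta+1)^{2\zeta}$ types. A call therefore tries $\eta^{-\bigO(k\zeta)}$ sequences, and for each it spends polynomial time and makes at most $\zeta+k$ recursive calls. The depth is at most $4k$, so the running time is $\bigO^*(\eta^{-\bigO(k^2\zeta)})$.\qed
\end{proof}

\section{EPAS for Maximal Covering Location}

This section proves Theorem~\ref{thm:cover}. The radius cannot be relaxed in this problem, so exact distances matter. Hubs describe distances exactly, while the doubling property only describes them approximately.

\begin{lemma}\label{lem:vc}
In a graph of highway dimension $h$, the balls of any fixed radius form a set system of VC-dimension at most $6h+2$.
\end{lemma}

\begin{proof}
Scale the radius to $1$, and suppose that a set $X$ of $6h+3$ vertices is shattered. For each pair $\{x,y\}\subseteq X$, fix a vertex $s_{xy}$ with $B(s_{xy},1)\cap X=\{x,y\}$, and shortest paths from $s_{xy}$ to $x$ and to $y$. We call them the \emph{legs} of the pair. Say that $x\in X$ is \emph{close} to a vertex $z$ if at most two points $x'\in X$ satisfy $\dist(z,x')\le\dist(z,x)$. At most two points are close to any $z$. If $z$ lies on a leg ending at $x$, then $x$ is close to $z$.

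Suppose that the legs of all pairs in a set $X'\subseteq X$ lie in one ball of radius $R$. As $\gamma\ge4$, some $h$ vertices meet all of these legs that are longer than $R/4$. Remove from $X'$ the at most $2h$ points close to these vertices. The legs of the remaining pairs have length at most $R/4$. So the remaining points are within $R/2$ of each other, and their legs lie in a ball of radius $3R/4$.

Since $X$ itself lies in a ball of radius $1$, we can start with $X'=X$ and $R=2$. Apply the step three times, with $R=2,\frac32,\frac98$. At least three points $x,y,w$ remain, and their legs have length at most $\frac9{32}$. Then $\dist(s_{xy},w)\le\frac{27}{32}<1$, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
\textsc{Max $k$-Coverage} on set systems of VC-dimension $d$ has a $(1-\varepsilon)$-approximation in time $\bigO^*(2^{\tilde{\bigO}(k^2d\varepsilon^{-5})})$~\cite{BKL}. Together with Lemma~\ref{lem:vc} this gives the EPAS.

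Now take any instance of \textsc{Max $k$-Coverage} with at most $n$ sets and at most $n$ elements. Make the sets the suppliers and the elements the clients. Arrange each of the two groups on a path with edges of length $1/n$. Join each set to its elements by edges of length $1$, and let $\varrho=1$. A supplier then covers exactly the elements of its set. Each of the two paths is isometric to a subset of the line and is shorter than $1$. A ball of radius $r<1$ lies on one path and is covered by four balls of radius $r/2$. The whole graph is covered by the four balls of radius $\frac12$ around the ends of the paths. So the doubling dimension is at most $2$.

Finally, we recall a standard coding argument showing that \textsc{Max $k$-Coverage} has no EPAS. Take an instance of \textsc{Multicolored Clique} with $\kappa\ge3$ colors. Identify its vertices with distinct nonzero vectors of $\mathbb F_2^d$, for the least possible $d$. Create a block of $2^d$ elements for each pair of colors. Create also a block $(i,j,j')$, a copy of $\mathbb F_2^d$, for all distinct colors $i,j,j'$ with $j<j'$. Each edge $uv$, with $u$ of color $i$ and $v$ of color $j$, gives a set. This set contains the block of $\{i,j\}$, the vectors orthogonal to $u$ in all blocks $(i,j,j')$, the vectors not orthogonal to $u$ in all blocks $(i,j',j)$, and the corresponding vectors for $v$.

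Let $k=\binom\kappa2$. The edges of a clique cover everything. Any other $k$ edges either miss a pair of colors or use two different vertices of one color. In both cases they leave at least a quarter of some block uncovered. There are at most $\kappa^3$ blocks, so an EPAS with $\varepsilon=1/(5\kappa^3)$ would decide the instance, which implies $\FPT=\Wone$.\qed
\end{proof}

\section{Open Problems}

For \textsc{CkC} with arbitrary capacities on graphs that are planar without deleting a vertex, our bounds leave a gap between $2$ and $2+\tau$. Our reductions have highway dimension $\bigO(k)$, and we do not know whether the thresholds stay the same when it is an absolute constant. The running time in Theorem~\ref{thm:alg} can probably be improved. Finally, our results do not improve the polynomial-time ratio of $9$ for \textsc{CkC} in general metrics, where the known lower bound is~$3$.

\end{document}
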